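\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Z}{\zz^d}
\newcommand{\R}{\re^d}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cfi}{\cf^{-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\SB}{S^r_{p,q}B(\R)}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pointwise Multipliers for Besov Spaces of Dominating Mixed Smoothness via Restriction to the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

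\begin{abstract}
We give a short proof of the theorem of Nguyen and Sickel that $M(\SB)=\SB_\unif$ for $1\le p\le q\le\infty$ and $r>1/p$, and of their description of the multiplication algebras among the spaces $\SB$. Both product estimates follow from one inequality for restrictions to the diagonal of $\R\times\R$. The proof also covers the limiting case $p=q=r=1$.
\end{abstract}

{\em Key words:} Pointwise multipliers; multiplication algebras; Besov spaces of dominating mixed smoothness; traces on the diagonal; Nikol'skij's inequality.


\section{Introduction}

The Besov spaces of dominating mixed smoothness $\SB$ form a basic scale in multivariate approximation and in the analysis of high-dimensional algorithms; see \cite{ST,Tr19} for their theory. A natural question about such a scale is which functions act on it by multiplication. Nguyen and Sickel \cite{NS2} proved that
\begin{equation}\label{main}
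M(\SB)=\SB_\unif \qquad\text{for}\quad 1\le p\le q\le\infty,\quad r>1/p\,,
\end{equation}
and they determined when $\SB$ is an algebra. Their proof of \eqref{main} starts from the characterization by mixed differences and treats the terms of the Leibniz formula in several cases. It also needs Peetre's maximal function, traces on coordinate planes, and the localization property of $S^r_{p,p}B(\R)$ from \cite{NS1}. Recent work of Nguyen \cite{Ng} on the Triebel--Lizorkin scale continues with differences, and we know of no other proof of \eqref{main}.

Here we derive both results directly from the Fourier analytic definition. There are two ingredients. The first is that $fg$ is the restriction of $f(x)g(y)$ to the diagonal $x=y$, and that this restriction is controlled by Nikol'skij's inequality and Schur's test. This gives the algebra property. The second is a substitute for $g(y)$ when $g$ belongs only to $\SB_\unif$, namely
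\[
G(x,y)=\sum_{\mu\in\Z}\theta(x-\mu)\,h_\mu(y)\,.
\]
Here $\theta$ is a band-limited Schwartz function, and the $h_\mu$ are local pieces of $g$ chosen so that $G(x,x)=g(x)$. The functions $G(x,\cdot)$ are bounded in $\SB$, and $G$ has only low frequencies in $x$. Therefore $f(x)G(x,y)$ can be handled like a tensor product, at the price of one application of Minkowski's inequality. This is the only place where $p\le q$ is needed.

Section \ref{spaces} recalls the spaces and Nikol'skij's inequality. Section \ref{results} contains the two theorems and comments on earlier work, including the origin of the ideas used here. The proofs are given in Section \ref{proofs}.

\subsection*{Notation}

For $j,k\in\N_0^d$ we write $|k|_1=k_1+\ldots+k_d$, and we denote by $j\vee k$ and $j\wedge k$ the componentwise maximum and minimum. Thus
\begin{equation}\label{lattice}
|j|_1+|k|_1=|j\vee k|_1+|j\wedge k|_1\,.
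\end{equation}
The symbol $\cf$ stands for the unitary Fourier transform, extended to the tempered distributions $\cs'$. The {\em spectrum} of $f\in\cs'$ is $\supp\cf f$. A distribution with compact spectrum is always identified with its smooth representative. The norm in a space $X$ is written $\|\cdot|X\|$, and $\|\cdot\|_p$ is the $L_p$-norm with respect to all variables of the function concerned. We write $A\lesssim B$ if $A\le cB$, where $c$ depends only on $d,p,q,r$ and on fixed auxiliary functions.


\section{Besov spaces of dominating mixed smoothness}\label{spaces}

\subsection{The definition and some basic properties}

Fix a non-negative $\varphi_0\in C_0^\infty(\re)$ which equals $1$ on $[-1,1]$ and is supported in $[-\frac32,\frac32]$. For $n\in\N$ let $\varphi_n(t):=\varphi_0(2^{-n}t)-\varphi_0(2^{1-n}t)$, so that
\begin{equation}\label{support}
\supp\varphi_n\subset\{t:\ 2^{n-1}\le|t|\le\tfrac32\,2^n\}\,.
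\end{equation}
For $k\in\N_0^d$ and $f\in\cs'(\R)$ put
\[
P_kf:=\cfi\big[\varphi_{k_1}(\xi_1)\cdots\varphi_{k_d}(\xi_d)\,\cf f\big]\,.
\]
Then $f=\sum_kP_kf$ in $\cs'(\R)$. By scaling, the convolution kernels of the operators $P_k$ are bounded in $L_1(\R)$. Hence $\|P_kf\|_p\lesssim\|f\|_p$ for $1\le p\le\infty$, uniformly in $k$.

\begin{definition}
For $1\le p,q\le\infty$ and $r\in\re$, the space $\SB$ consists of those $f\in\cs'(\R)$ for which
\[
\|f|\SB\|:=\Big\|\big(2^{r|k|_1}\|P_kf\|_p\big)_{k\in\N_0^d}\Big|\ell_q\Big\|<\infty\,.
\]
\end{definition}

This is a Banach space containing $\cs(\R)$, see \cite{ST}, and its norm is translation invariant. We shall work under the following condition:
\begin{equation}\label{A}
r>1/p\,,\qquad\text{or}\qquad r=1/p,\quad p<\infty,\quad q=1\,. \tag{A}
\end{equation}
It implies that $r>0$, that $\delta:=r-1/p\ge0$, and that $\delta=0$ occurs only for $q=1$.

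\subsection{Tools from Fourier analysis}

For $k\in\N_0^d$ let
\[
R_k:=[-2^{k_1+1},2^{k_1+1}]\times\cdots\times[-2^{k_d+1},2^{k_d+1}]\,.
\]
The spectrum of $P_kf$ lies in $\frac34R_k$. The only tool we need is the simplest form of Nikol'skij's inequality, which holds in every dimension.

\begin{lemma}\label{nik}
Let $1\le p\le\infty$. If $u\in L_p(\R)$ has spectrum in $R_k$, then $\|u\|_\infty\lesssim2^{|k|_1/p}\|u\|_p$.
\end{lemma}

\begin{proof}
Take $K\in\cs(\R)$ with $(2\pi)^{d/2}\cf K=1$ near $R_0$, and put $K_k(x):=2^{|k|_1}K(2^{k_1}x_1,\ldots,2^{k_d}x_d)$. Then $u=K_k*u$ and $\|K_k\|_{p'}=2^{|k|_1/p}\|K\|_{p'}$, where $1/p+1/p'=1$. Apply H\"older's inequality.
\end{proof}

Under \eqref{A}, this lemma and H\"older's inequality give
\begin{equation}\label{emb}
\sum_{k\in\N_0^d}\|P_kf\|_\infty\lesssim\sum_{k\in\N_0^d}2^{-\delta|k|_1}\,2^{r|k|_1}\|P_kf\|_p\lesssim\|f|\SB\|\,.
\end{equation}
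So every $f\in\SB$ is then bounded and continuous, and $f=\sum_kP_kf$ converges absolutely and uniformly.


\section{Pointwise multipliers for Besov spaces of dominating mixed smoothness}\label{results}

\subsection{Some generalities on pointwise multipliers}

Let $X=\SB$. We say that $X$ is a {\em multiplication algebra} if it is closed under products and there is a constant $C$ with
\begin{equation}\label{alg}
\|fg|X\|\le C\,\|f|X\|\,\|g|X\|\,,\qquad f,g\in X\,.
\end{equation}
When \eqref{A} fails, we shall use \eqref{alg} only for functions with compact spectrum, so the meaning of the product is never in question.

Assume \eqref{A}. Then $M(X)$ denotes the set of functions $g$ such that $fg\in X$ for every $f\in X$. For such $g$ the operator $f\mapsto fg$ is bounded on $X$, by \eqref{emb} and the closed graph theorem. Its norm is denoted by $\|g|M(X)\|$.

\begin{definition}
Fix a non-negative $\psi\in C_0^\infty(\R)$ whose translates $\psi_\mu:=\psi(\cdot-\mu)$, $\mu\in\Z$, add up to $1$. The space $X_\unif$ consists of those $g\in\cs'(\R)$ for which
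\[
\|g|X_\unif\|:=\sup_{\mu\in\Z}\|\psi_\mu g|X\|<\infty\,.
\]
\end{definition}

\subsection{Pointwise multipliers and algebras}

We begin with the algebra property.

\begin{theorem}\label{thm-alg}
Let $1\le p,q\le\infty$ and $r\in\re$. Condition \eqref{A} is necessary and sufficient for $\SB$ to be a multiplication algebra.
\end{theorem}

\begin{remark}
This theorem is due to Nguyen and Sickel \cite{NS2}. Its isotropic counterpart goes back to Peetre and Triebel, see \cite{Pe,Tr78}; for the exceptional role of $B^0_{\infty,1}$ see Runst and Sickel \cite[4.6.4]{RS}. In \cite{NS2} necessity is reduced to these results. We include a direct argument of a standard kind for completeness. It plays no part in the proof of the next theorem.
\end{remark}

The main result identifies the multiplier space.

\begin{theorem}\label{thm-mult}
Let $1\le p\le q\le\infty$ and $r>1/p$, or let $p=q=r=1$. Then
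\[
M(\SB)=\SB_\unif\,,
\]
and the two norms are equivalent.
\end{theorem}

\begin{remark}
(i) For $r>1/p$ this is the main theorem of \cite{NS2}, and the case $p=q$ appeared earlier in \cite{NS1}. The limiting case $p=q=r=1$ is not stated in \cite{NS2}. For isotropic spaces we refer to Strichartz \cite{Str}, Peetre \cite{Pe}, Sickel and Smirnov \cite{SS}, and Nguyen and Sickel \cite{NS3}; the last paper includes the analogous limiting case. Multipliers for spaces of dominating mixed smoothness are also discussed in Triebel's monograph \cite[1.2.5, 1.2.6]{Tr19}.

(ii) Several ideas below have a history. Viewing a product as the restriction of a tensor product to the diagonal is classical, see H\"ormander \cite[8.2]{Ho}, and so is the expansion of both factors into dyadic blocks \cite{Pe,Tr78}. Diagonal traces of spaces of dominating mixed smoothness on the plane were studied by Triebel \cite{Tr89} and Vyb\'iral \cite{Vy}, and Proposition \ref{trace} is a trace estimate of this type. Nikol'skij's inequality in complementary groups of variables, and the use of $p\le q$ through Minkowski's inequality, already occur in \cite{NS2}. What we add is the reduction of Theorem \ref{thm-mult} to the diagonal estimate by means of the decomposition \eqref{decomp}.
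\end{remark}


\section{Proofs}\label{proofs}

Throughout this section $X:=\SB$, and $j,k,n$ range over $\N_0^d$ unless stated otherwise.

\subsection{Restriction to the diagonal}

\begin{proposition}\label{trace}
Let $1\le p,q\le\infty$ and assume \eqref{A}. Let $F_{j,k}\in L_p(\R\times\R)$ have spectrum in $R_j\times R_k$, and suppose that the numbers
\[
c_{j,k}:=2^{r|j|_1+r|k|_1}\,\|F_{j,k}\|_p
\]
form a sequence $c\in\ell_q(\N_0^d\times\N_0^d)$. Then $u(x):=\sum_{j,k}F_{j,k}(x,x)$ converges absolutely and uniformly, and $\|u|X\|\lesssim\|c|\ell_q\|$.
\end{proposition}

\begin{proof}
Lemma \ref{nik} in dimension $2d$ gives $\|F_{j,k}\|_\infty\lesssim2^{-\delta(|j|_1+|k|_1)}c_{j,k}$. This is summable as in \eqref{emb}, which proves the convergence. Put $u_{j,k}(x):=F_{j,k}(x,x)$.

{\it Step 1.} We claim that
\begin{equation}\label{block}
\|u_{j,k}\|_p\lesssim2^{|j\wedge k|_1/p}\,\|F_{j,k}\|_p\,.
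\end{equation}
Interchanging the variables $x_i$ and $y_i$ in $F_{j,k}(x,y)$ changes neither $u_{j,k}$ nor $\|F_{j,k}\|_p$, and it interchanges the roles of $j_i$ and $k_i$. So we may assume $k=j\wedge k$. For fixed $x$ the function $F_{j,k}(x,\cdot)$ has spectrum in $R_k$, and Lemma \ref{nik} yields
\[
|F_{j,k}(x,x)|\lesssim2^{|k|_1/p}\,\|F_{j,k}(x,\cdot)\|_p\,.
\]
Taking the $L_p$-norm in $x$ we obtain \eqref{block}.

{\it Step 2.} Up to a constant factor, $\cf u_{j,k}$ is the image of $\cf F_{j,k}$ under the map $(\xi,\xi')\mapsto\xi+\xi'$. Hence $u_{j,k}$ has spectrum in $R_j+R_k\subset2R_{j\vee k}$. By \eqref{support}, $P_nu_{j,k}=0$ unless $n_i\le(j_i\vee k_i)+3$ for all $i$. For the remaining terms we use $\|P_nu_{j,k}\|_p\lesssim\|u_{j,k}\|_p$, together with \eqref{block} and \eqref{lattice}. The result is
\begin{equation}\label{matrix}
2^{r|n|_1}\|P_nu\|_p\lesssim\sum_{j,k}\Big(\prod_{i=1}^d\kappa(n_i,j_i,k_i)\Big)\,c_{j,k}\,,
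\end{equation}
where, for $\nu,a,b\in\N_0$,
\[
\kappa(\nu,a,b):=\begin{cases}2^{-r((a\vee b)-\nu)}\,2^{-\delta(a\wedge b)}&\text{if }\nu\le(a\vee b)+3,\\ 0&\text{otherwise.}\end{cases}
\]
The constant $A:=\sum_{t\ge-3}2^{-rt}$ is finite because $r>0$. Since $a\vee b$ and $a\wedge b$ determine $a$ and $b$ up to order,
\[
\sum_{\nu}\kappa(\nu,a,b)\le A\qquad\text{and}\qquad\sum_{a,b}\kappa(\nu,a,b)\le2A\sum_{m\ge0}2^{-\delta m}\,.
\]
The first bound shows that the matrix in \eqref{matrix} maps $\ell_1$ boundedly into $\ell_1$, which settles the case $q=1$. If $q>1$, then $\delta>0$. The matrix now has bounded row sums as well as bounded column sums, so it maps $\ell_q$ boundedly into $\ell_q$ by Schur's test.
\end{proof}

\subsection{Proof of the algebra property}

\noindent{\bf Proof of Theorem \ref{thm-alg}.}
{\it Step 1.} Sufficiency. For $f,g\in X$ apply Proposition \ref{trace} to $F_{j,k}(x,y):=P_jf(x)\,P_kg(y)$. Then $\|c|\ell_q\|=\|f|X\|\,\|g|X\|$, and $u=fg$ by \eqref{emb}. This is \eqref{alg}.

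{\it Step 2.} Necessity. Assume \eqref{alg}.

{\it Substep 2.1.} Let $f\in X$ have spectrum in $[-b,b]^d$, $b\ge1$. For $N\in\N$, the block $P_k(f^N)$ vanishes unless $2^{k_i}\le2bN$ for all $i$. Summing Lemma \ref{nik} over these $k$, we find
\[
\|f\|_\infty^N\le c_b\,N^a\,\|f^N|X\|\le c_b\,N^a\,C^{N-1}\|f|X\|^N
\]
with $a$ and $c_b$ independent of $N$. Taking $N$-th roots and letting $N\to\infty$ gives $\|f\|_\infty\le C\|f|X\|$.

Choose $\beta\in\cs(\re)$ with $\beta(0)=1$ and spectrum in $(\frac34,1)$, and apply the last inequality to
\[
f(x):=\sum_{\nu=1}^N\beta(2^\nu x_1)\,\beta(x_2)\cdots\beta(x_d)\,.
\]
The $\nu$-th summand equals $P_{(\nu,0,\ldots,0)}f$, and all other blocks of $f$ vanish. Therefore
\[
N=f(0)\le C\,\|\beta\|_p^d\,\big\|(2^{(r-1/p)\nu})_{\nu=1}^N\big|\ell_q\big\|\qquad\text{for all }N\,.
\]
This forces $r>1/p$, or $r=1/p$ and $q=1$.

{\it Substep 2.2.} It remains to exclude $p=\infty$, $r=0$, $q=1$. Put
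\[
s(x):=\sgn x_1\,,\qquad s_N:=\cfi[\varphi_0(2^{-N}\xi_1)\cf s]\,,\qquad e_N(x):=e^{i2^{N+2}x_1}\,.
\]
The functions $e_Ns_N$ and $\overline{e_N}$ are uniformly bounded, and each has at most three non-zero blocks. Hence they are bounded in $X$, and by \eqref{alg} so is their product $s_N$. However, for $1\le\nu<N$ we have
\[
P_{(\nu,0,\ldots,0)}s_N=P_{(\nu,0,\ldots,0)}s=(P_{(1,0,\ldots,0)}s)(2^{\nu-1}\,\cdot)\,.
\]
This function is not zero, since $\cf\sgn$ is a non-zero multiple of $1/t$ away from the origin. Thus $\|s_N|X\|\gtrsim N-1$, a contradiction. \qed

\subsection{Proof of the characterization of the multiplier space}

\noindent{\bf Proof of Theorem \ref{thm-mult}.}
The hypotheses say precisely that \eqref{A} holds and $p\le q$. If the functions $\psi_\mu g$ are bounded in $X$, then the locally finite sum $g=\sum_\mu\psi_\mu g$ is a bounded continuous function by \eqref{emb}. In particular $M(X)\hookrightarrow X_\unif$, because
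\[
\|\psi_\mu g|X\|\le\|g|M(X)\|\,\|\psi|X\|\,.
\]
For the converse let $f\in X$ and $\|g|X_\unif\|\le1$. We have to show that $\|fg|X\|\lesssim\|f|X\|$.

{\it Step 1.} A decomposition of $g$. Choose $\theta\in\cs(\R)$ with spectrum in $[-\frac12,\frac12]^d$ and without zeros on $\supp\psi$. For instance, take $\theta=\theta_0(\varepsilon\,\cdot)$, where $\theta_0\in\cs(\R)$ has compact spectrum, $\theta_0(0)=1$, and $\varepsilon>0$ is small. Then choose $\eta\in C_0^\infty(\R)$ with $\eta\theta=1$ on $\supp\psi$, and put $h_\mu:=\eta(\cdot-\mu)\,\psi_\mu g$. We have
\begin{equation}\label{decomp}
g=\sum_{\mu\in\Z}\theta(\cdot-\mu)\,h_\mu\,,\qquad\sup_{\mu\in\Z}\|h_\mu|X\|\lesssim1\,,\qquad\sup_{x\in\R}\sum_{\mu\in\Z}|\theta(x-\mu)|\lesssim1\,.
\end{equation}
The second assertion follows from the algebra property and translation invariance, and the third from the decay of $\theta$.

{\it Step 2.} Define
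\[
F_{j,k}(x,y):=P_jf(x)\sum_{\mu\in\Z}\theta(x-\mu)\,P_kh_\mu(y)\,.
\]
By \eqref{emb} and \eqref{decomp}, the series converges boundedly, hence in $\cs'(\re^{2d})$. Each of its terms, including the factor $P_jf(x)$, has spectrum in $R_j\times R_k$, since $\frac34R_j+[-\frac12,\frac12]^d\subset R_j$. So $F_{j,k}$ has spectrum in $R_j\times R_k$ too. Again by \eqref{emb} and \eqref{decomp}, the triple series over $j,k,\mu$ converges absolutely, and
\[
\sum_{j,k}F_{j,k}(x,x)=f(x)\,g(x)\,.
\]
To estimate $F_{j,k}$, put
\[
w_k(x):=\sum_{\mu\in\Z}|\theta(x-\mu)|\;2^{r|k|_1}\|P_kh_\mu\|_p\,.
\]
The triangle inequality, in $L_p(dy)$ and in $\ell_q$ respectively, gives
\[
2^{r|k|_1}\|F_{j,k}\|_p\le\|w_k\,P_jf\|_p\,,\qquad
\big\|(w_k(x))_k\big|\ell_q\big\|\le\sum_{\mu\in\Z}|\theta(x-\mu)|\,\|h_\mu|X\|\lesssim1\,.
\]
Since $p\le q$, Minkowski's inequality allows us to move the $\ell_q$-norm inside the $L_p$-norm:
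\[
\Big\|\big(2^{r|k|_1}\|F_{j,k}\|_p\big)_k\Big|\ell_q\Big\|
\le\Big\|\,\big\|(w_k(\cdot))_k\big|\ell_q\big\|\,P_jf\,\Big\|_p\lesssim\|P_jf\|_p\,.
\]
Multiply by $2^{r|j|_1}$ and take the $\ell_q$-norm in $j$. In the notation of Proposition \ref{trace} this gives $\|c|\ell_q\|\lesssim\|f|X\|$, and that proposition yields $\|fg|X\|\lesssim\|f|X\|$. \qed


\end{document}
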